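\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[Knots with specified geometric limits]{A short construction of knots with specified geometric limits}
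\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuchs, Purcell and Stewart showed that a one-ended, geometrically finite
hyperbolic 3-manifold of infinite volume is a geometric limit of knot
complements in its double, obtained by effective Dehn filling of fully
augmented links. We give a shorter proof of their theorem. The necessary circle
packings come from an elementary area estimate, in place of Brooks' continued
fractions. Rank one cusps are treated by cutting and pasting, followed by the
same finite volume Dehn filling that produces the knot.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we simplify the construction of knots whose complements
approximate a given hyperbolic 3-manifold of infinite volume. Purcell and
Souto~\cite{PurcellSouto} showed that such knots exist in $S^3$ when the
manifold is tame, one-ended and embeds in $S^3$, but their argument does not
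exhibit them. Fuchs, Purcell and Stewart~\cite{FuchsPurcellStewart} then gave a
construction in a different ambient manifold. Their knots are Dehn fillings of
fully augmented links, whose geometry goes back to Agol and
D.~Thurston~\cite[Appendix]{Lackenby} and has since been studied in doubled
manifolds by Purcell, Reid and Stewart~\cite{PRS}.

Write $\calD(X)$ for the double of a manifold $X$ along its boundary. We prove
the following, which is \cite[Theorem~1.1]{FuchsPurcellStewart} with a bound on
the slopes written out.

\begin{theorem}\label{Thm:Main}
Suppose $\Mbar$ is a compact 3-manifold with connected boundary $\Sigma$, whose
interior carries a geometrically finite hyperbolic structure $M$ of infinite
volume. Fix $p\in M$, $R>0$ and $0<\epsilon\leq 1$, and let $\delta\in(0,1]$ be
a lower bound for the injectivity radius on $B(p,R)$. Then one can construct a
fully augmented link $L$ on $\Sigma\subset\calD(\Mbar)$, with one strand and
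with crossing circles $C_1,\dots,C_m$, such that the following hold.
\begin{enumerate}
\item The complement $M_{\epsilon,R}=\calD(\Mbar)-L$ is hyperbolic of finite
volume, and $B(p,R)$ has a $(1+\epsilon)$-bilipschitz embedding into it.
\item Fill each $C_j$ along a slope $1/n_j$ with
\[ |n_j|\geq \frac{4\cdot 10^6\, m}{\delta^5\log(1+\epsilon)}. \]
The result is a finite volume hyperbolic knot complement in $\calD(\Mbar)$, and
$B(p,R)$ has a $(1+\epsilon)$-bilipschitz embedding into it as well.
\end{enumerate}
In particular, $M$ is a geometric limit of hyperbolic knot complements in
$\calD(\Mbar)$.
\end{theorem}

As in~\cite{FuchsPurcellStewart}, balls are compared by bilipschitz embeddings.
The image of $B(p,R)$ lies between the balls of radii $R/(1+\epsilon)$ and
$(1+\epsilon)R$ about the image of $p$.

The proof in~\cite{FuchsPurcellStewart} has two hard steps, and we replace
both. The first is to deform $M$ slightly so that its conformal boundary has a
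circle packing. The obstacle is a four-sided interstice, and it is overcome
there by Brooks' continued fraction parameter~\cite{BrooksSchottky,Brooks} and
the deformation theory of Kleinian groups. Instead, we observe that however
many discs have been added to the interstice, a stretch by a factor of at most
$12$ allows it to be filled. The support of this stretch has area at most a
constant times that of an orbit of triangular interstices, and the orbits
arising at different stages are disjoint. So the stretches converge to the
identity. This proves Brooks' approximation theorem from scratch.

The second step is to remove rank one cusps. In~\cite{FuchsPurcellStewart} this
takes a Klein--Maskit combination, Dehn filling in infinite volume, and a
comparison of algebraic and geometric limits. We turn each rank one cusp into a
rank two cusp by cutting and pasting, which drills a curve out of $\Mbar$. The
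meridian of this curve is already long. Hence the curve can be left in place
until the end, and erased in finite volume together with the crossing circles.

Several ideas below are borrowed. Adding discs to an interstice and deforming
the resulting reflection group is Brooks' strategy. He~\cite{He} used the area
of orbits of interstices to control quasiconformal maps between hexagonal
packings. Other treatments of the density of packable surfaces are
in~\cite{BowersStephenson,Zhou}, and Luo and Zhang~\cite{LuoZhang} prove related
convergence results for subdivided interstices using skinning maps. The
gluing in Section~\ref{Sec:Link} is that of~\cite{FuchsPurcellStewart}, and
the rank two extension of Section~\ref{Sec:Cusps} also appears there. The
contributions of this paper are the argument of Section~\ref{Sec:Quad} and the
use of long meridians in Section~\ref{Sec:Cusps}.

\section{Background}

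In this section we fix terminology and state the results that we quote. None of
the quoted results involves circle packings.

\subsection{Kleinian Groups}

Hyperbolic manifolds are complete and oriented. A \emph{Kleinian group} is a
discrete torsion-free subgroup $\Gamma$ of $\PSL(2,\CC)$, possibly elementary.
Its domain of discontinuity is $\Omega=\Omega(\Gamma)\subset S^2$, and
$\calM(\Gamma)=(\HH^3\cup\Omega)/\Gamma$. We fix $O\in\HH^3$ and give $S^2$ the
visual metric from $O$.

\begin{theorem}[Marden~\cite{Marden}; see also~\cite{Bowditch}]\label{Thm:Cusps}
If $\Gamma$ is geometrically finite, then $\calM(\Gamma)$ is compact outside
finitely many disjoint cusp regions, which may be chosen to miss any given
compact set. A rank two region is the quotient of a horoball by $\ZZ^2$. In
suitable upper half-space coordinates $(x+iy,t)$, a rank one region is the
quotient of $\{y^2+t^2\geq r_0^2,\ t\geq 0\}$ by $x\mapsto x+1$.
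\end{theorem}

\subsection{Quasiconformal Maps}

\begin{theorem}[Ahlfors--Bers~\cite{AhlforsBers}]\label{Thm:Beltrami}
Every Beltrami coefficient $\mu$ on $S^2$ with $\|\mu\|_\infty<1$ belongs to a
unique quasiconformal homeomorphism $f^\mu$ fixing $0,1,\infty$. If
$\sup_n\|\mu_n\|_\infty<1$ and $\mu_n\to\mu$ almost everywhere, then
$f^{\mu_n}\to f^\mu$ uniformly.
\end{theorem}

If $\mu$ is invariant under a M\"obius or anti-M\"obius map $g$, then
$f^\mu g (f^\mu)^{-1}$ is a map of the same kind. In particular, if $g$ is
reflection in a circle, then $f^\mu$ takes that circle to a circle.

\begin{theorem}[{\cite[Corollary~B.23]{McMullen}}]\label{Thm:Extend}
A quasiconformal conjugacy between Kleinian groups extends to an equivariant
homeomorphism of $\HH^3\cup S^2$, bilipschitz on $\HH^3$.
\end{theorem}

\subsection{Geometric Convergence and Dehn Filling}

An embedding is \emph{$J$-bilipschitz} if it changes lengths of paths by a
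factor of at most $J$. Pointed manifolds $(M_n,p_n)$ \emph{converge
geometrically} to $(M,p)$ if for all $R>0$ and $J>1$, and all large $n$, there
is a $J$-bilipschitz embedding $B(p,R)\to M_n$ taking $p$ to $p_n$. Chabauty
convergence of Kleinian groups implies geometric convergence of their
quotients, based at the image of $O$; see \cite[Section~E.1]{BP}.

\begin{lemma}\label{Lem:Converge}
Suppose homeomorphisms $f_n$ of $S^2$ converge uniformly to the identity and
conjugate $\Gamma$ to Kleinian groups $\Gamma_n$. Then $\HH^3/\Gamma_n$
converges geometrically to $\HH^3/\Gamma$.
\end{lemma}

\begin{proof}
Each $\gamma\in\Gamma$ is the limit of $f_n\gamma f_n^{-1}$. Conversely, if
$f_n\gamma_nf_n^{-1}\to g$ along a subsequence, with $\gamma_n\in\Gamma$, then
$\gamma_n\to g$, and so $g\in\Gamma$. This is Chabauty convergence.
\end{proof}

The \emph{normalised length} of a slope $s$ on a cusp torus $T$ is
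$\ell(s)=\operatorname{length}(s)/\sqrt{\area T}$. The \emph{$\delta$-thick
part} of a manifold consists of the points lying on no essential loop of length
less than $\delta$. The next statement is the finite volume filling theorem of
Futer, Purcell and Schleimer, with its constants rounded up.

\begin{theorem}[{\cite[Theorem~1.2 and Corollary~9.34]{FuterPS}}]\label{Thm:Fill}
Let $0<\delta\leq1$ and $1<J\leq2$, and set $\Lambda=10^6/(\delta^5\log J)$.
Let $s_1,\dots,s_q$ be slopes on distinct cusps of a finite volume hyperbolic
3-manifold $N$, with $\sum_i\ell(s_i)^{-2}\leq1/\Lambda$. Then
$N(s_1,\dots,s_q)$ is hyperbolic of finite volume, and the $\delta$-thick part
of $N$ has a $J$-bilipschitz embedding into it.
\end{theorem}

\subsection{Circle Packings}

\begin{definition}
Suppose $\Omega/\Gamma$ is compact and nonempty. Let $P$ be a
$\Gamma$-invariant family of closed round discs in $\Omega$, with disjoint
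interiors and finitely many orbits. The components of the complement of these
discs in $\Omega$ are the \emph{interstices}. We call $P$ a \emph{partial
packing} if
\begin{enumerate}
\item each interstice is a Jordan domain bounded by arcs of a cycle of at least
three distinct discs, its \emph{sides}, of which only consecutive ones meet;
\item each disc, and the closure of each interstice, is disjoint from its
translates by nontrivial elements of $\Gamma$.
\end{enumerate}
Interstices with three or four sides are \emph{triangles} or \emph{quads}. If
all are triangles, $P$ is a \emph{circle packing}. The \emph{mesh} of $P$ is
the supremum of the diameters of its discs and interstices. Its \emph{nerve} is
the graph on $\Omega/\Gamma$ with a vertex for each disc and an edge for each
tangency.
\end{definition}

Whenever we add a disc to $P$, we add its whole $\Gamma$-orbit. Let $G(P)$ be
the group generated by $\Gamma$ and the reflections in the boundaries of the
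discs of $P$.

\begin{lemma}\label{Lem:PingPong}
Let $I$ and $I'$ be interstices of $P$, and let $g\in G(P)$. If $gI$ meets
$I'$, then $g\in\Gamma$ and $gI=I'$. In particular, the sets $gI$, for
$g\in G(P)$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Write $g=w\gamma$, where $\gamma\in\Gamma$ and $w$ is a word in the reflections
with no two consecutive letters equal. If $w$ is nonempty, then by induction it
takes $\gamma I$ into the interior of the disc of its leftmost letter, which
misses $I'$.
\end{proof}

\section{Construction}

In this section, we produce a circle packing and turn it into a link.
Throughout, $\Omega/\Gamma$ is compact and nonempty.

\subsection{Triangles and Quads}

Every interstice $I$ has a disc $E$ in its closure that touches at least three
sides. To find one, send a corner to infinity, so that two sides become
half-planes, and slide a disc in along the strip between them until it first
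touches another side. Adding any such disc gives a new partial packing. The
following lemma is standard; compare \cite{Brooks,BMR}.

\begin{lemma}\label{Lem:Start}
For every $\eta>0$ there is a partial packing of mesh less than $\eta$ whose
interstices are triangles and quads.
\end{lemma}

\begin{proof}
Call a round disc in $\Omega$ \emph{small} if its translates are pairwise
disjoint and all have diameter less than $\eta/2$. In a family of disjoint
round discs, only finitely many have diameter at least $\eta/2$. Hence every
point of $\Omega$ is interior to a small disc. Triangulate $\Omega/\Gamma$ so
finely that each triangle lies in the interior of the image of a small disc.

Put a tiny round disc about each vertex. Perturb the edges so that, outside
these discs, they are disjoint $C^1$ curves made of circular arcs and meet the
discs at right angles. Cut the arcs into short pieces, and cover each piece by
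the disc orthogonal to it at its endpoints. If the pieces are short enough,
each edge becomes a chain of tangent discs joining two vertex discs, and there
are no other contacts. This is a partial packing of mesh less than $\eta$.

It remains to split an interstice with sides $D_1,\dots,D_n$, where $n\geq5$,
into interstices with fewer sides. A disc $E$ as above does this unless it
touches exactly three sides and these are consecutive, say $D_1,D_2,D_3$. In
that case, make $\partial D_1$ and $\partial D_3$ concentric, and rotate $E$
away from $D_2$ until it first touches one of $D_4,\dots,D_n$. Use this disc
instead. It leaves the quad with sides $D_1,D_2,D_3,E$ behind it. Each of the
other pieces misses $D_2$ and one of $D_1,D_3$, and so has at most $n-1$ sides.
\end{proof}

\subsection{Filling a Quad}\label{Sec:Quad}

Let $Q$ be a quad with sides $A,B,C,D$, in cyclic order. Choose a M\"obius
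coordinate $z$ in which the complement of $A\cup C$ is the annulus
$e^{-h}<|z|<e^h$. A disc inscribed in this annulus, such as $B$ or $D$,
subtends an angle $2a$ at the origin, where $\tan a=\sinh h$. Thus
$h=\int_0^a\sec\theta\,d\theta$, and
\begin{equation}\label{Eqn:ah}
a\leq h \quad\text{always},\qquad h\leq 2a\quad\text{if } a\leq\pi/3.
\end{equation}
The rays through the centres of $B$ and $D$ bound a sector containing $Q$.
Write its angle as $2a\nu$, and call $\nu>1$ the \emph{length} of $Q$, for this
labelling of the sides. It depends continuously on the four discs.

The inscribed disc $E$ tangent to $B$ on the side of $Q$ lies in $\overline{Q}$
exactly when $\nu\geq2$. If $\nu=2$, it cuts $Q$ into four triangles. If
$\nu>2$, it cuts $Q$ into two triangles and a quad of length $\nu-1$. So a quad
of integer length can be \emph{filled}, that is, cut into triangles by finitely
many discs. Since some disc in $\overline{Q}$ touches three sides, every quad
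has a labelling with $\nu\geq2$. Therefore, by adding finitely many discs to
$Q$, we can either fill it or cut it into triangles and one quad with
$2<\nu<3$. We call such a labelled quad \emph{reduced}.

Suppose $Q$ is reduced. The inscribed discs $B,E,D$ do not overlap, so
$a\leq\pi/3$. Rotate so that $E$ is centred on the positive real axis, and put
\[
V=\{|\arg z|<a\},\qquad S=\{e^{-h}<|z|<e^h,\ |\arg z|<a/2\}.
\]
Let $T\subset Q$ be the triangle with sides $A,B,E$; see Figure~\ref{Fig:Quad}.
The part of $V$ in the annulus lies in $Q$. Reflecting repeatedly in
$\partial A$ and $\partial C$ gives
\begin{equation}\label{Eqn:V}
V\subset\overline{G(P)\,Q}.
\end{equation}

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.25]
\fill[black!15] (-0.5,-1) rectangle (0.5,1);
\draw (-3.5,1)--(4.5,1) (-3.5,-1)--(4.5,-1);
\draw (-2,0) circle (1);
\draw (3,0) circle (1);
\draw[densely dotted,thick] (0,0) circle (1);
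\draw[dashed] (-1,-1.6)--(-1,1.6) (1,-1.6)--(1,1.6);
\node at (-2,0) {$B$};
\node at (3,0) {$D$};
\node at (2,-1.3) {$A$};
\node at (2,1.3) {$C$};
\node at (0,0) {$S$};
\node at (0.74,0) {$E$};
\node at (0,1.35) {$V$};
\node at (-1.17,-0.83) {\scriptsize $T$};
\end{tikzpicture}
\caption{A reduced quad in the limit $a\to0$, where the annulus becomes a
strip. The region $V$ lies between the dashed lines.}
\label{Fig:Quad}
\end{figure}

\begin{lemma}\label{Lem:Stretch}
Let $Q$ be a reduced quad of $P$. There is a $G(P)$-invariant Beltrami
coefficient $\mu$, vanishing outside $G(P)S$, such that $f^\mu$ is
$12$-quasiconformal and $f^\mu(Q)$ has length $3$.
\end{lemma}

\begin{proof}
In the coordinate $\log z=u+iv$, the set $S$ is a $2h\times a$ rectangle. For
$K\geq1$, take the Beltrami coefficient of $u+iv\mapsto u+iKv$ on $S$. By
Lemma~\ref{Lem:PingPong} it extends to a $G(P)$-invariant coefficient $\mu_K$
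vanishing outside $G(P)S$. The map $f_K=f^{\mu_K}$ is $K$-quasiconformal, and
it takes $P$ to a partial packing for the Kleinian group $f_K\Gamma f_K^{-1}$.
Let $a_K,h_K,\nu_K$ be the parameters of the quad $f_K(Q)$. By
Theorem~\ref{Thm:Beltrami}, $\nu_K$ is continuous in $K$, and $\nu_1<3$.

The set $f_K(S)$ is conformally a $2h\times Ka$ rectangle, so the family of
curves in it joining $f_K(A)$ to $f_K(C)$ has modulus $Ka/2h$. These curves
cross the annular sector containing $f_K(Q)$, which is conformally a
$2h_K\times 2a_K\nu_K$ rectangle. Monotonicity of modulus and \eqref{Eqn:ah}
give
\[
\frac K4\leq\frac{Ka}{2h}\leq\frac{2a_K\nu_K}{2h_K}\leq\nu_K .
\]
Hence $\nu_K=3$ for some $K\leq12$.
\end{proof}

\begin{lemma}\label{Lem:Area}
There is an absolute constant $c$ such that $\area(gS)\leq c\,\area(gT)$ for
every reduced quad and every M\"obius or anti-M\"obius map $g$ with no pole in
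$V$. Here area is Euclidean.
\end{lemma}

\begin{proof}
In the $z$-plane, the ratios $\diam(S\cup T)/\dist(S,\partial V)$ and
$\area S/\area T$ are continuous functions of $a\in(0,\pi/3]$. They have finite
limits as $a\to0$, since after magnification the configuration converges to
that of Figure~\ref{Fig:Quad}. So both are at most some constant $c_0$.

If $g$ fixes $\infty$, then $|g'|$ is constant. Otherwise $|g'(z)|$ is a
constant times $|z-z_0|^{-2}$, where $z_0\notin V$. For $s\in S$ and $t\in T$,
we have $|t-z_0|\leq|t-s|+|s-z_0|\leq(1+c_0)|s-z_0|$. In either case
$|g'(s)|\leq(1+c_0)^2|g'(t)|$, and we may take $c=c_0(1+c_0)^4$.
\end{proof}

\begin{proposition}\label{Prop:FillQuad}
Let $Q$ be a quad of a partial packing $P$, and let $\eta>0$. There is a
quasiconformal homeomorphism $f$, moving points less than $\eta$, such that
$f\Gamma f^{-1}$ is Kleinian, $f(P)$ is a partial packing for it, and $f(Q)$
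can be filled.
\end{proposition}

\begin{proof}
Add discs to $Q$ until a reduced quad $Q_0$ remains. Add its disc $E$, and then
further discs until a reduced quad $Q_1$ remains, and so on. If this ever fills
$Q$, take $f$ to be the identity. Otherwise we obtain partial packings
$P_0\subset P_1\subset\cdots$ with reduced quads $Q_n$. Let $S_n,T_n,V_n$ be
the sets associated with $Q_n$, and let $G_n=G(P_n)$.

The sets $T_0,\dots,T_{n-1},Q_n$ are distinct interstices of $P_n$. They lie in
$Q$, so no two are equivalent under $\Gamma$. By Lemma~\ref{Lem:PingPong},
their $G_n$-orbits are disjoint. Since $T_n\subset Q_n$ and the groups $G_n$
increase, \emph{the sets $G_nT_n$ are pairwise disjoint}.

Take a coordinate on $S^2$ with $\infty\in T_0$. For $n\geq1$, the closure of
$G_nQ_n$ misses the open set $T_0$. So by \eqref{Eqn:V}, no element of $G_n$
has a pole in $V_n$. Summing Lemma~\ref{Lem:Area} over $G_n$, and then over
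$n$, gives
\[
\sum_{n\geq1}\area(G_nS_n)\leq c\sum_{n\geq1}\area(G_nT_n)
\leq c\,\area(S^2-T_0)<\infty .
\]
Thus almost every point lies in only finitely many of the sets $G_nS_n$. The
coefficients $\mu_n$ given by Lemma~\ref{Lem:Stretch} for $Q_n$ therefore tend
to zero almost everywhere. By Theorem~\ref{Thm:Beltrami}, $f^{\mu_n}$ converges
uniformly to the identity. Let $f$ be the first of these maps that moves points
less than $\eta$. The discs of $f(P_n)$ cut $f(Q)$ into triangles and a quad of
length $3$, which can be filled.
\end{proof}

\begin{theorem}[Brooks]\label{Thm:Pack}
For every $\eta>0$ there is a quasiconformal homeomorphism $f$, moving points
less than $\eta$, that conjugates $\Gamma$ to a Kleinian group with a circle
packing of mesh less than $\eta$.
\end{theorem}

\begin{proof}
Start with the partial packing of Lemma~\ref{Lem:Start} for $\eta/3$, and
suppose it has $q$ orbits of quads. Fill these one at a time, applying
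Proposition~\ref{Prop:FillQuad} with tolerance $\eta/(3q)$ to the current group
and partial packing. Triangles stay triangles. The composite map moves points
less than $\eta/3$, and every final disc or interstice lies in the image of an
original disc or closed interstice.
\end{proof}

\subsection{Building the Link}\label{Sec:Link}

Let $\Sigma$ be a closed surface with a collar neighbourhood in a 3-manifold.
A \emph{fully augmented link on $\Sigma$} lies in the collar, and is formed as
follows. Take disjoint simple closed curves in $\Sigma$, the \emph{strands}.
Add \emph{crossing circles} bounding disjoint discs, each disc meeting $\Sigma$
transversely in an arc and meeting the strands in two points, so that the
diagram on $\Sigma$ is connected. Finally, give the two strands a half-twist at
some of these discs.

Now suppose that $\calM=\calM(\Gamma)$ is compact outside finitely many rank
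two cusps, that $\Sigma=\partial\calM$ is connected, and that $P$ is a circle
packing.

\begin{construction}\label{Constr:Link}
Shrink the discs of $P$ on $\Sigma\subset\calD(\calM)$ slightly, and take their
boundaries as strands. At each former point of tangency, put a crossing circle
around the two strands. Choose a spanning tree for the nerve, and add a
half-twist at each of its edges. Each half-twist joins two different strands,
so the result is a fully augmented link $L(P)$ with one strand.
\end{construction}

\begin{proposition}\label{Prop:Link}
The manifold $N=\calD(\calM)-L(P)$ has a finite volume hyperbolic structure
with the following properties.
\begin{enumerate}
\item Each rank two cusp of $\calM$, and its mirror image, is a cusp of $N$ of
the same shape.
\item If the mesh of $P$ is small enough in terms of $\rho$, then the ball of
radius $\rho$ about the image of $O$ in $\HH^3/\Gamma$ embeds isometrically in
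$N$.
\item The slope $1/n$ on a crossing circle satisfies $\ell(1/n)^2\geq|n|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Inscribe a disc in each triangle of $P$ to obtain a circle packing $P^+$. Call
the tangency points of $P$ \emph{old}. Each triangle of $P^+$ has exactly one
old corner. It also has a \emph{dual disc}, which contains it and is bounded by
the circle through its corners. Sending a corner to infinity shows that the
dual disc is orthogonal to the three sides, and is covered by these sides and
the triangle. Distinct dual discs have disjoint interiors.

Remove from $\HH^3$ the open half-spaces over the discs of $P^+$ and over the
dual discs, and let $Z$ be the quotient by $\Gamma$. This is the scooped
manifold of~\cite{FuchsPurcellStewart}. It has a white ideal polygonal face
for each disc and a black ideal triangular face for each interstice, and these
meet at right angles. Its ideal vertices are the tangency points. With one of
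them at infinity, four of the half-spaces bound a rectangular chimney and the
rest have bounded height. Truncate the ideal vertices by small horoballs,
chosen so that the black sides of all the resulting rectangles have a common
length $b$. The truncated manifold $Z_0$ is compact outside the cusps of
$\calM$.

We can obtain $Z_0$ from $\calM$ by removing the half-balls over the discs,
then what remains over the interstices, and then the ends of the chimneys. Each
piece is a ball meeting the current boundary in a disc, so $Z_0$ is
homeomorphic to $\calM$. Let $\Theta\subset\Sigma$ be the trivalent graph with
a vertex in each triangle of $P^+$ and an edge through each tangency point. The
black faces and the rectangles of $Z_0$ form a regular neighbourhood of
$\Theta$ in $\Sigma$. Hence the double of $Z_0$ along its white faces is
$\calD(\calM)$ with an open regular neighbourhood of $\Theta$ removed. Its
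boundary consists of a flat annulus for each edge of $\Theta$ and a totally
geodesic pair of pants for each vertex.

Up to isotopy, $\Theta$ is the union of the circles of $P$ with each old
tangency point stretched into an edge along the common tangent. The
neighbourhood of such an edge is a solid cylinder $\Delta\times[-1,1]$, where
$\Delta$ is a crossing disc. Its side is one of the annuli, and each of its
ends contains a pair of pants. To recover the exterior of $L(P)$, we put back
this cylinder, less a collar of its side and tubes about the two strands. With
or without a half-twist, what we put back is a pair of pants times an interval.
So the exterior of $L(P)$ is obtained by gluing the two pairs of pants at the
ends of each old edge.

These gluings are realised by isometries, as in~\cite{Adams}. Without a
half-twist, fold each black triangle onto its neighbour across their old
vertex. With a half-twist, follow this by the half-turn of the pair of pants
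that exchanges the other two boundary curves. All boundary curves have length
$2b$, so the annuli close up into horospherical tori. Restoring the horoballs
gives a complete hyperbolic structure of finite volume on $N$.

Property~(1) holds because $N$ is made of two copies of $Z$. For~(2), the discs
and dual discs have diameter at most three times the mesh, so their half-spaces
are far from $O$ when the mesh is small.

For~(3) we follow~\cite{PurcellVolumes}. The cusp torus of a crossing circle is
a single annulus, of circumference $2b$ and some height $w$, with its ends
identified. The longitude is the vector $(2b,0)$. The meridian is $(eb,w)$,
where $e=\pm1$ if there is a half-twist and $e=0$ if not. Thus
\[
\ell(1/n)^2=\frac{(2n+e)^2b^2+w^2}{2bw}\geq|2n+e|\geq|n|.\qedhere
\]
\end{proof}

\section{Rank one cusps and the main theorem}\label{Sec:Cusps}

The previous section requires a compact conformal boundary. We now arrange this
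without changing a given compact part of $M$, and then complete the proof.

\begin{lemma}\label{Lem:Close}
Let $M$ be as in Theorem~\ref{Thm:Main}, with $k\geq0$ rank one cusps, and let
$X\subset M$ be compact. For all large $r$, there are a Kleinian group $\Gamma$
and a $k$-component link $\beta$ in the interior of $\Mbar$ such that:
\begin{enumerate}
\item $\calM(\Gamma)$ is homeomorphic to $\Mbar-\beta$, and is compact outside
$k$ rank two cusps, one for each component of $\beta$;
\item each meridian of $\beta$ has normalised length $\sqrt{2r}$;
\item $X$ embeds isometrically in $\HH^3/\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $M$ has one end and infinite volume, it has no rank two cusps. Attach its
conformal boundary, and choose cusp regions missing $X$ as in
Theorem~\ref{Thm:Cusps}. Each is the product of an annulus and a ray. So the
closure $\calM_0$ of their complement is a compact manifold with interior
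homeomorphic to $M$. A compact 3-manifold is determined by its
interior~\cite{Edwards}, and hence $\calM_0\cong\Mbar$.

Take $r>r_0$. In each cusp region, discard the two parts where $|y|>r$, and
glue $y=-r$ to $y=r$ by the translation $y\mapsto y+2r$. Call the result
$\calM'$. Above height $r_0$, the cusp region has become a rank two cusp with a
$1\times2r$ rectangular torus.

The space $\calM'$ is locally modelled on $\HH^3\cup S^2$ and is compact
outside these cusps. Its interior is therefore complete, and equals
$\HH^3/\Gamma$ for some $\Gamma$. The developing map identifies $\calM'$ with
an open subset of $\calM(\Gamma)$. This subset is also closed, being the union
of a compact set and the cusps. Thus $\calM'=\calM(\Gamma)$.

Each cusp region has been replaced by $S^1\times F$, where $F$ is the
half-infinite $(y,t)$-cylinder with a half-disc removed from its edge. So $F$
is a punctured disc. Filling the puncture gives a solid torus, attached to
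$\calM_0$ along a longitudinal annulus, and attaching such solid tori does not
change the homeomorphism type of $\calM_0$. Let $\beta$ be the union of their
cores. The meridian is the $y$-circle, with normalised length
$2r/\sqrt{2r}=\sqrt{2r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $J=\sqrt{1+\epsilon}$, and let $\Lambda$ be as in Theorem~\ref{Thm:Fill}.
The bound on the slopes then reads $|n_j|\geq2m\Lambda$. Apply
Lemma~\ref{Lem:Close} to the closed ball of radius $R+2$ about $p$, with
$r>4k\Lambda$. Conjugate the resulting group $\Gamma$ so that $O$ projects to
$p$.

Theorem~\ref{Thm:Pack} gives a group $\Gamma'=f\Gamma f^{-1}$ with a circle
packing $P$. By Theorem~\ref{Thm:Extend}, $\calM(\Gamma')$ is again
homeomorphic to $\Mbar-\beta$, with rank two cusps at $\beta$. Take $\eta$ so
small that:
\begin{itemize}
\item $B(p,R+2)$ has a $J$-bilipschitz embedding into $\HH^3/\Gamma'$ taking
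$p$ to the image of $O$, which is possible by Lemma~\ref{Lem:Converge};
\item the meridians of $\beta$ have normalised length at least $\sqrt r$, which
is possible because the generators of the cusp groups converge as $\eta\to0$;
\item Proposition~\ref{Prop:Link}(2) applies with $\rho=2(R+2)$.
\end{itemize}
Let $L=L(P)$, and let $\beta'$ be the mirror image of $\beta$ in
$\calD(\Mbar)$. By Proposition~\ref{Prop:Link},
\[ N=\calD(\Mbar)-(L\cup\beta\cup\beta') \]
is hyperbolic of finite volume, and there is a $J$-bilipschitz embedding
$\phi\colon B(p,R+2)\to N$.

The set $\phi(B(p,R))$ lies in the $\delta$-thick part of $N$. Indeed, for
$x\in B(p,R)$, a loop at $\phi(x)$ of length less than $\delta$ pulls back to a
loop at $x$ of length less than $2\delta$. This loop contracts in the embedded
ball $B(x,\delta)\subset B(p,R+2)$.

The $2k$ meridians of $\beta\cup\beta'$ contribute at most $2k/r\leq1/(2\Lambda)$
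to the sum in Theorem~\ref{Thm:Fill}. Filling them erases $\beta\cup\beta'$ and
gives $\calD(\Mbar)-L$. Since $J^2=1+\epsilon$, this proves~(1).

By Proposition~\ref{Prop:Link}(3), the slopes $1/n_j$ contribute at most a
further $\sum_j1/|n_j|\leq1/(2\Lambda)$. So Theorem~\ref{Thm:Fill} also applies
when we fill $N$ along the meridians and these slopes together. The crossing
circles bound disjoint discs, so their fillings leave $\calD(\Mbar)$ unchanged
and add full twists to the one strand of $L$. The result is a knot complement
in $\calD(\Mbar)$, which proves~(2).

Taking $R=1/\epsilon=n$ for $n=1,2,\dots$ gives knot complements converging
geometrically to $M$.
\end{proof}

The proof is constructive in the same sense as that
of~\cite{FuchsPurcellStewart}. Starting from $M$, one cuts and pastes the
cusps, inserts finitely many discs, and solves Beltrami equations with explicit
coefficients. The stage $n$ in Proposition~\ref{Prop:FillQuad} is increased,
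and the tolerance $\eta$ is decreased, until the stated conditions hold; we
have shown that both searches end. The link is then read off the packing by
Construction~\ref{Constr:Link}, and the slopes are given by the formula in
Theorem~\ref{Thm:Main}. We give no a priori bound on the number $m$ of crossing
circles.

\end{document}
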